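# Why the Normal Joint Model for Longitudinal Biomarkers and a Time-to-Event Outcome Is Robust: With Sharp Rates under Non-normal Random Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint models are usually fitted as if the random effects and measurement errors were normal. Simulations have long suggested that this assumption matters little, and a quantitative explanation has been lacking. We give one for the semiparametric maximum likelihood estimator in the shared random effects Cox model. The random effects and errors may have any distributions with enough moments. Uniformly over visit designs, the bias of the association parameter is bounded by the squared size of the true and estimated association times a computable design index. With sparse visits, the normal-theory limit law therefore persists for associations of order $o(n^{-1/4})$, provided the estimator is consistent. With $m$ visits per unit time and $k\ge2$ random effects, we derive the leading bias explicitly. Its order is $m^{-k/(2k-1)}$ for the association and $m^{-1/(2k-1)}$ for the mean trajectory, rather than the order $1/m$ familiar from panel data. This shows that the general bound is attained, and gives the exact visit frequency needed for valid inference. We also show that the global maximizer can converge to a nonzero association when none exists.

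**Key words:** Censoring; Joint model; Longitudinal data; Misspecification; Random effects distribution.

## 1 Introduction

Many clinical studies follow patients until an event occurs and measure biomarkers at a few visits along the way. In the lung transplant study of Li et al. (2021), for example, two chemokines were recorded at a median of three visits and related to chronic allograft dysfunction. The standard analysis describes the biomarkers by a latent trajectory with normal random effects and enters the trajectory into a Cox model (Wulfsohn and Tsiatis, 1997). Its large sample theory assumes that the normal distribution is correct (Zeng and Cai, 2005; Li et al., 2021).

There is seldom a reason to believe this assumption. Estimators that avoid it exist (Tsiatis and Davidian, 2001), but the normal likelihood remains the default, in part because Song et al. (2002) found it nearly unbiased in simulations with non-normal random effects; see Tsiatis and Davidian (2004). Li et al. (2021) observed the same behavior and listed its theoretical explanation as an open problem.

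The closest earlier results are qualitative. Hsieh et al. (2006) argued that the assumed distribution has little influence when the measurements are informative. Rizopoulos et al. (2008) showed that its influence disappears as the number of measurements per subject grows. In panel models without dropout, the corresponding bias has order $1/m$ for $m$ measurements (Arellano and Bonhomme, 2009). These arguments do not cover sparse visits. Nor do they account for the fact that the event ends the measurements, so that some subjects have little information however frequent the visits are. For mixed logistic models, Neuhaus et al. (1992) studied misspecification by expanding around a null effect, an idea that we borrow; see also McCulloch and Neuhaus (2011).

Here we determine the size of the bias. Our main theorem compares the normal-theory estimator with the Cox estimator that observes the latent trajectories. It shows that informative measurements and a moderate association each protect the estimator, and that the two protections multiply. It requires neither distribution to be close to normal. We then compute the leading bias under frequent visits. It comes from the earliest failures and decays much more slowly than $1/m$.

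Section 2 gives the model and the main results. Section 3 works out the random intercept and slope model, Section 4 gives an example of spurious association, and Section 5 discusses limitations. Conditions and proofs are in the Appendix.

## 2 MODEL AND ESTIMATION METHODS

### 2.1 The Joint Model

We observe $n$ independent and identically distributed subjects on $[0,\tau]$ and omit the subject index. Each has a random effect $b\in\mathbb R^k$ with distribution $G$, mean $\mu_0$ and covariance $D_0$. The latent trajectory is $X(t)=f(t)^\top b\in\mathbb R^p$, where $f(t)$ is a known $k\times p$ matrix. The measurement scheduled at time $t_l$ is
$$Y_l=F_l^\top b+\sigma_0\varepsilon_l,\tag{1}$$
where the errors are independent with mean zero and variance one. The schedule $\mathcal S=\{(t_l,F_l)\}$ is known and may be random. The event time $T$ has hazard
$$\lambda(t\mid b)=\lambda_0(t)\exp\{\gamma_0^\top X(t)\},\qquad \Lambda_0(t)=\int_0^t\lambda_0(s)\,ds.\tag{2}$$
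With censoring time $T^c$, we record $\tilde T=\min(T,T^c)$, $\Delta=1\{T\le T^c\}$, and the $Y_l$ with $t_l\le\tilde T$.

The choice $p=1$, $F_l=f(t_l)$ is the Wulfsohn–Tsiatis model. Repeated times with $F_l=\beta_jf(t_l)$ describe several biomarkers that share one process with known loadings $\beta_j$, and $p>1$ allows several pathways. Baseline covariates may be included as coordinates of $b$ that are recorded without error at time zero. Their hazard coefficients are then part of $\gamma_0$. Their marginal normal likelihood factors out, leaving the usual linear regression of the random effects on the covariates.

The design enters our results through
$$M(t)=\sigma_0^{-2}\sum_{t_l\le t}F_lF_l^\top,\qquad N(t)=\{I+M(t)\}^{-1}.$$
Up to constant factors, $N(t)$ is the posterior covariance of $b$ given the measurements up to $t$. Define
$$r_0(t)=\|N(t)\|,\qquad r_1(t)=\sup_{s\le t}\|N(t)f(s)\|,\qquad \rho_j=E\Big\{\int_0^\tau r_j\,d\Lambda_0+r_j(T^c)\Big\}.\tag{3}$$
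Thus $\rho_0$ measures the uncertainty about $b$ that remains when follow-up ends. The index $\rho_1$ counts only the uncertainty that is correlated with the trajectory up to that time. Both are bounded, and neither depends on $G$.

### 2.2 Estimation and Inference

Write $\xi=(\mu,D,\sigma^2)$ and $\psi=(\xi,\gamma,\Lambda)$, and let $X_a(t)=f(t)^\top a$. The analyst treats $b$ and the errors as normal. With $\phi$ denoting normal densities, the log-likelihood of one subject is
$$\ell(\psi)=\log\int\prod_{t_l\le\tilde T}\phi_{\sigma^2}(Y_l-F_l^\top a)\,\big[\Lambda\{\tilde T\}e^{\gamma^\top X_a(\tilde T)}\big]^{\Delta}\exp\Big\{-\int_0^{\tilde T}e^{\gamma^\top X_a}d\Lambda\Big\}\phi_{\mu,D}(a)\,da .$$
Let $\hat\psi$ be any global maximizer of its sample average. Here $\Lambda$ ranges over step functions with jumps at the observed event times, and $(\xi,\gamma)$ ranges over a compact set on which $|\gamma|\le\Gamma$.

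We compare $\hat\psi$ with two oracle estimators that use the unobserved $b$: the Cox partial likelihood estimator $\tilde\gamma$, and the sample mean $\tilde\mu$ of the random effects. Both are root-$n$ consistent whatever $G$ is.

Conditions (C1)–(C5) of Section A.1 require moments, bounded hazards, noninformative censoring and visits, and a positive fraction of subjects with more than $k$ measurements. They allow $G$ to be skewed, multimodal or discrete. The distributions, $\gamma_0$ and the design may all change with $n$.

**Theorem 1.** *Under (C1)–(C5), there is a constant $C$, depending only on the fixed quantities in those conditions, such that*
$$|\hat\gamma-\tilde\gamma|\le C\rho_1\big(|\gamma_0|^2+|\hat\gamma|^2\big)+O_P\big(\rho_1^{1/3}n^{-1/2}\big),$$
$$|\hat\mu-\tilde\mu|\le C\rho_0\big(|\gamma_0|^2+|\hat\gamma|^2\big)+O_P\big(\rho_0^{1/3}n^{-1/2}\big),$$
$$\|\hat D-D_0\|\le C\rho_0\big(|\gamma_0|+|\hat\gamma|\big)+O_P\big(n^{-1/2}\big).$$

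If $8C\Gamma\rho_1\le1$, we may substitute $|\hat\gamma|^2\le2|\gamma_0|^2+4\Gamma|\hat\gamma-\gamma_0|$ and rearrange to obtain
$$|\hat\gamma-\gamma_0|\le6C\rho_1|\gamma_0|^2+O_P(n^{-1/2}).\tag{4}$$
The relative bias is then at most proportional to the product $\rho_1|\gamma_0|$. If $n\rho_1^2\to0$, then $\hat\gamma$ is asymptotically equivalent to the oracle Cox estimator for every $G$. The next theorem treats the opposite situation, in which the visits remain sparse.

**Theorem 2.** *Under (C1)–(C5), let everything except $\gamma_0$ be fixed, and let $\gamma_0=o(n^{-1/4})$. Suppose $\hat\gamma\to0$ in probability, which holds if $8C\Gamma\rho_1\le1$. Then $\sqrt n(\hat\gamma-\gamma_0)$ converges to a centered normal law. This law is the same as when the random effects and errors are normal with the same means and covariances.*

The range in Theorem 2 extends well beyond the order $n^{-1/2}$ at which an association becomes detectable.

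### 2.3 Frequent Visits

Let $p=1$ and $k\ge2$. Visits take place at $t_l=l/m$, $l=0,1,\dots$, with $F_l=f(t_l)$. Suppose that
$$f_j(t)=t^{j-1}\{1+O(t)\}\quad\text{as }t\to0,\qquad j=1,\dots,k.\tag{5}$$
Any smooth basis with nonzero Wronskian at zero has this form after a linear change of $b$.

Let $b_k^\perp$ be the residual from the population least squares regression of $b_k$ on $1,b_1,\dots,b_{k-1}$, and let $v$ be its variance. Put
$$Q=\lambda_0(0)\,E\big(e^{\gamma_0b_1}b_k^\perp\big),\qquad c_k=\binom{2k-2}{k-1},\qquad t_m=\Big\{\frac{(2k-1)c_k^2\sigma_0^2}{v\,m}\Big\}^{1/(2k-1)},$$
and $\alpha_j=\pi/[(2k-1)\sin\{j\pi/(2k-1)\}]$. Let $I_C$ be the Cox information when $X$ is fully observed, and let $e_k$ be the last unit vector.

**Theorem 3.** *Assume (C1)–(C5) and (5), with everything fixed except $m=m_n\to\infty$. Let $\lambda_0$ be continuous at zero, and let $T^c$ have a bounded density apart from its atom at $\tau$. Then $\rho_1=O(t_m^k)$, $\rho_0=O(t_m)$, and*
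$$\hat\gamma-\tilde\gamma=-\frac{\alpha_kQ}{c_kI_C}\,t_m^k+o_P\big(t_m^k+n^{-1/2}\big),\qquad \hat\mu-\tilde\mu=-\alpha_1Q\,t_m\,e_k+o_P\big(t_m+n^{-1/2}\big).$$
*If $Q\ne0$, then $\sqrt n(\hat\gamma-\gamma_0)\to N(0,I_C^{-1})$ if and only if $n=o(m^{2k/(2k-1)})$. Likewise, $\sqrt n(\hat\mu-\mu_0)\to N(0,D_0)$ if and only if $n=o(m^{2/(2k-1)})$.*

The time $t_m$ is the follow-up needed to learn a subject's last random effect. For earlier failures, the normal model imputes this effect by linear regression. The coefficient $Q$ is the hazard-weighted error of that imputation.

Since $b_k^\perp$ is uncorrelated with $1$ and $b_1$,
$$Q=\tfrac12\lambda_0(0)\,\gamma_0^2\,E(b_1^2b_k^\perp)+O(|\gamma_0|^3).$$
The first two bounds of Theorem 1 are therefore attained, both in the association and in the design index.

## 3 ILLUSTRATION ON THE RANDOM INTERCEPT AND SLOPE MODEL

For $X(t)=b_1+b_2t$ we have $t_m=\{12\sigma_0^2/(vm)\}^{1/3}$. The leading biases of the association and of the mean slope are, respectively,
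$$-\frac{\pi Q}{3\sqrt3\,I_C}\,t_m^2\qquad\text{and}\qquad-\frac{2\pi Q}{3\sqrt3}\,t_m .$$
When $Q\neq0$, the oracle limit for the association requires $n\ll m^{4/3}$, and that for the mean slope requires $n\ll m^{2/3}$. A bias of order $1/m$ would have allowed $n\ll m^2$. Halving the bias of the mean slope takes eight times as many visits.

The coefficient $Q$ vanishes whenever $E(b_2\mid b_1)$ is linear. This includes elliptical distributions and independent effects with arbitrary marginals, so simulations of either kind cannot reveal the leading bias. For an example with $Q\ne0$, let $b_1$ be uniform on $\{-1,0,1\}$ and $b_2=b_1^2-2/3$. Then $Q=\frac29\lambda_0(0)(\cosh\gamma_0-1)$.

The slow rate for the association is easy to avoid. Restrict the analysis to subjects still at risk at a small fixed time $t_0>0$, and keep their earlier measurements. These subjects follow (1)–(2) with the same $\gamma_0$, a different $G$, and no hazard before $t_0$. Theorem 1 allows any $G$, and now applies with $\rho_1=O(1/m)$.

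## 4 SPURIOUS ASSOCIATION

The term $|\hat\gamma|^2$ in Theorem 1 leaves open the possibility that a poor design produces a distant maximum of the likelihood. This does happen, so the term cannot be removed.

**Theorem 4.** *There is a fixed model satisfying (C1)–(C5), with normal errors, a smooth log-concave $G$ and $\gamma_0=0$, such that $\Pr(|\hat\gamma|\ge c)\to1$ for some $c>0$.*

In the example, the likelihood explains a skewed biomarker distribution by selective survival. Kenward (1998) discussed the same mechanism for selection models of dropout.

## 5 DISCUSSION

The robustness of the normal joint model has two sources. When the association is weak, the likelihood equations for $\gamma$ and $\mu$ involve, to first order, only means and covariances, which the normal model can match. When the measurements are informative, the assumed distribution affects only the unresolved part of $b$. The two effects multiply. They protect the association more than the mean trajectory, because the hazard depends only on the part of the trajectory that has already occurred.

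Our results concern the shapes of the two distributions. The basis $f$, the loadings and the variance ratios between biomarkers are taken as known and correct. In particular, we do not treat the estimated principal component functions of Li et al. (2021), nor informative visit times. The constant in Theorem 1 is not evaluated, and we report no simulations. Whether the product bound survives estimation of the basis remains open.

## Appendix

### A.1 Conditions and Notation

Fix $k$, $p$, $\tau$, $t_*\in(0,\tau)$, $\Gamma$, $A$ and a Lipschitz function $f$.

(C1) $Ee^{K|b|}\le A$ and $E|\varepsilon_l|^K\le A$. Here $K$ is a sufficiently large constant determined by $\Gamma\sup_t\|f(t)\|$.

(C2) $\lambda_0\le A$ on $[0,\tau]$. For $t>t_*$, $\lambda_0(t)\ge1/A$ and $|f(t)y|\ge|y|/A$ for all $y\in\mathbb R^p$.

(C3) $(b,T)$, the errors, $\mathcal S$ and $T^c$ are mutually independent. Also $T^c\le\tau$ and $\Pr(T^c=\tau)\ge1/A$.

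(C4) $\mathcal S$ is finite. With probability at least $1/A$, it has more than $k$ measurements in $[0,t_*]$ and $M(t_*)\succeq I/A$.

(C5) The parameter set is $|\mu|\le A$, $I/A\preceq D\preceq AI$, $1/A\le\sigma^2\le A$, $|\gamma|\le\Gamma$. The true value stays in a compact subset of its interior.

The constants $c,C>0$, and those in $O(\cdot)$, depend only on the fixed quantities. They remain valid if $\Gamma$ is decreased. Statements about the sample hold on events whose probability tends to one.

We take $\mu_0=0$. Indeed, replacing $b$, $Y_l$ and $d\Lambda$ by $b-\mu_0$, $Y_l-F_l^\top\mu_0$ and $e^{\gamma^\top f^\top\mu_0}d\Lambda$ merely translates $\hat\mu$ and changes the constants.

Let $R(t)=1\{\tilde T\ge t\}$. Note that $ER(\tau)\ge c$. Add to (3) the index $r_2(t)=\sup_{s\le t}\|f(s)^\top N(t)f(s)\|$ and the corresponding $\rho_2$. When written without an argument, $M$, $N$ and $r_j$ are evaluated at $\tilde T$.

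Let $F$ have rows $F_l^\top/\sigma_0$ for $t_l\le\tilde T$, so that $M=F^\top F$. Let $\Pi$ be the projection onto its column space, and set $W=F^\top\varepsilon$ and $\chi=|\Pi\varepsilon|$. Given $(b,\tilde T,\Delta,\mathcal S)$, the vector $W$ has mean zero and covariance $M$. Since $\Pi$ has rank at most $k$, the Marcinkiewicz–Zygmund inequality bounds the conditional $K$th moment of $\chi$.

We write $\Omega$ for any variable of the form $Ce^{C|b|}(1+\chi)^C$. Only finitely many occur, with exponents bounded in terms of $\Gamma\sup\|f\|$. The constant $K$ is chosen so that all of them have bounded fourth moments. Given $b$, the event density is at most $\lambda_0e^{C|b|}$. Hence
$$E(r_j\Omega)\le C\rho_j,\qquad r_2\le Cr_1,\qquad r_1\le Cr_0\le C,\qquad r_1^2\le r_0r_2.\tag{A.1}$$

Let $\mathbb P_n$ denote the sample average. For a class of functions with envelope of $L_2$ norm $\delta$ and bracketing numbers $N_{[\,]}$, Corollary 19.35 of van der Vaart (1998) gives
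$$E\sup\big|\sqrt n(\mathbb P_n-E)\varphi\big|\le C\int_0^\delta\{\log N_{[\,]}(x,L_2)\}^{1/2}dx .$$
With one exception, treated in Lemma 5, every class below consists of functions bounded by $\Omega$ and $\Omega$-Lipschitz in a bounded Euclidean parameter, possibly multiplied by $R(t)$. Their bracketing numbers are at most $(C/x)^C$.

We may therefore bound all these suprema of $|(\mathbb P_n-E)\varphi|$ by one random variable $\eta_n=O_P(n^{-1/2})$. For classes with envelope $r_j^{1/2}\Omega$, (A.1) gives the better bound $\eta_{nj}=O_P(\rho_j^{1/3}n^{-1/2})$. We take $\eta_{nj}\le\eta_n$, and enlarge $\eta_n$ finitely many times as needed. Finally, put
$$g=|\gamma_0|+|\hat\gamma|+\eta_n .$$

### A.2 The Likelihood Equations

Let $\kappa=\sigma_0^2/\sigma^2$ and $P=(D^{-1}+\kappa M)^{-1}$. The matrix $PM=(I-PD^{-1})/\kappa$ is bounded, and $P=P(I+M)N$. Hence, for every vector $\mathbf v$,
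$$cN\preceq P\preceq CN,\qquad|P\mathbf v|\le C|N\mathbf v|,\qquad W^\top PW\le C\chi^2.\tag{A.2}$$
Given the measurements alone, the working posterior of the random effect is $N(\hat b,P)$, where
$$\hat b=b+\kappa PW-PD^{-1}(b-\mu).$$
Write $E_Y$ for expectation over $a\sim N(\hat b,P)$, and $\ell^Y(\xi)$ for the normal marginal log-density of the recorded measurements. Then
$$\ell(\psi)=\ell^Y(\xi)+\Delta\log\Lambda\{\tilde T\}+\log E_Ye^{-V(a)},\tag{A.3}$$
where $V(a)=H(a)-\Delta\gamma^\top X_a(\tilde T)$ and $H(a)=\int_0^{\tilde T}e^{\gamma^\top X_a}d\Lambda$.

If some coordinates of $b$ are recorded exactly, then $M$ and (C4) refer to the others. The matrices $N$ and $P$ are obtained by inverting the blocks for those other coordinates and padding with zeros. The formulas below are unchanged, with $a-b$ confined to the range of $N$.

Let $\hat E$ denote expectation under the full working posterior at $\hat\psi$, whose density relative to $N(\hat b,P)$ is proportional to $e^{-V}$. Unless stated otherwise, $P$, $\kappa$, $H$ and $V$ are evaluated at $\hat\psi$. Differentiating in the jumps of $\Lambda$ gives, for every bounded $h$,
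$$\mathbb P_n\Big[\Delta h(\tilde T)-\hat E\int_0^{\tilde T}h\,e^{\hat\gamma^\top X_a}d\hat\Lambda\Big]=0.\tag{A.4}$$
The scores for $\mu$ and $\gamma$ are $\hat D^{-1}s_\mu$ and $s_\gamma$, where
$$s_\mu=\mathbb P_n\hat Ea-\hat\mu,\qquad s_\gamma=\mathbb P_n\hat E\Big[\Delta X_a(\tilde T)-\int_0^{\tilde T}X_ae^{\hat\gamma^\top X_a}d\hat\Lambda\Big].$$
They vanish at an interior maximum. Since the parameter set is convex, we always have, for admissible $\mu$ and $\gamma$,
$$(\hat\mu-\mu)^\top\hat D^{-1}s_\mu\ge0,\qquad(\hat\gamma-\gamma)^\top s_\gamma\ge0.\tag{A.5}$$
Integration by parts in $a$ gives
$$\hat Ea=\hat b-P\hat E\nabla V,\qquad\widehat{\mathrm{Cov}}(a)=P-P\hat E\{\nabla V\,(a-\hat Ea)^\top\}.\tag{A.6}$$
Finally, define
$$d(t)=f(t)^\top(a-b),\qquad\zeta_\Lambda=\Delta f(\tilde T)-\int_0^{\tilde T}f\,d\Lambda,\qquad\zeta=\zeta_{\Lambda_0}.$$

### A.3 Proofs of Theorems

**Lemma 1.** *(i) The estimator exists and $\hat\Lambda(\tau)\le C$.*

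*(ii) For each fixed $q$, $\hat E\{1+|a-b|_{P^{-1}}+H(a)\}^q\le\Omega$, where $|x|^2_{P^{-1}}=x^\top P^{-1}x$.*

*(iii) $\hat\Lambda(t)\le C(t+\eta_n)$ and $\sup_t|\hat\Lambda(t)-\Lambda_0(t)|\le Cg$. Consequently $\zeta_{\hat\Lambda}=\zeta+O(g)$.*

**Proof of Lemma 1.** (i) We follow the rescaling argument of Murphy (1994) and Zeng and Cai (2005). Let $S=\Lambda(\tau)\ge1$. For every subject, $\log E_Ye^{-V}\le C(1+|\hat b|)$. If $\tilde T=\tau$, then $H(a)\ge Se^{-C|a|}$. The inequality $e^{-H}\le q!\,H^{-q}$ then gives
$$\log E_Ye^{-V}\le-q\log S+C_q(1+|\hat b|).$$
Since $|\hat b|\le C(1+|b|+\chi)$, (A.3) implies
$$\mathbb P_n\{\ell(\xi,\gamma,\Lambda)-\ell(\xi,0,\Lambda/S)\}\le\{1-q\,\mathbb P_nR(\tau)\}\log S+C_q .$$
For large fixed $q$, this is negative once $S$ exceeds a constant. Compactness then gives existence.

(ii) The posterior density is proportional to $e^{-\Psi}$, where
$$\Psi(a)=\tfrac12|a-\hat b-\Delta Pf(\tilde T)\hat\gamma|^2_{P^{-1}}+H(a)$$
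is convex and nonnegative. Let $a_0$ be its minimizer. Convexity gives
$$\Psi\{(a+a_0)/2\}-\Psi(a_0)\le\{\Psi(a)-\Psi(a_0)\}/2.$$
A change of variables then yields $\hat Ee^{\{\Psi-\Psi(a_0)\}/2}\le2^k$. By (A.2) and (i), $\Psi(a_0)\le\Psi(b)\le\Omega$. It remains to note that $H\le\Psi$ and $|a-b|^2_{P^{-1}}\le4\Psi(a)+4\Psi(b)$.

(iii) By (ii) and Jensen's inequality, $\hat Ee^{\hat\gamma^\top X_a(s)}\ge e^{-\Omega}$ for all $s$. Also $\mathbb P_n\{R(\tau)e^{-\Omega}\}\ge c$. Taking $h=1_{[0,t]}$ in (A.4) gives
$$c\hat\Lambda(t)\le\mathbb P_n[\Delta1\{\tilde T\le t\}]\le Ct+\eta_n .$$
Next take $h(s)=1\{s\le t\}/\mathbb P_nR(s)$, and use $|e^x-1|\le|x|(1+e^x)$ together with (ii). This shows that $\hat\Lambda$ is uniformly within $C|\hat\gamma|$ of the Nelson–Aalen estimator $\Lambda_{NA}$. By Lenglart's inequality, $\Lambda_{NA}$ is uniformly within $\eta_n$ of the marginal cumulative hazard, which is $\Lambda_0+O(|\gamma_0|)$. The last claim follows by integration by parts, since $f$ is Lipschitz. ∎

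Let $E_0$ denote expectation when $\gamma_0$ is replaced by zero and everything else is unchanged. Under $E_0$, $b$ is independent of $(\tilde T,\Delta,\mathcal S)$, and $E_0r_j\le C\rho_j$. Since $\zeta$ is then a martingale integral,
$$E_0\zeta=0,\qquad E_0(\zeta^\top D_0\zeta)=E_0\int_0^{\tilde T}f^\top D_0f\,d\Lambda_0 .$$
Put $b^\circ=b-D_0\zeta\gamma_0$.

**Lemma 2.** *For any function $w$ of $(\tilde T,\Delta,\mathcal S)$ and any monomial $q(b)$ of degree at most two,*
$$|E(wb^\circ)|\le C|\gamma_0|^2E_0|w|,\qquad|E\{wq(b)\}-E_0\{wq(b)\}|\le C|\gamma_0|E_0|w|.$$

**Proof of Lemma 2.** The likelihood ratio of $E$ to $E_0$ is
$$\exp\Big\{\Delta\gamma_0^\top X(\tilde T)-\int_0^{\tilde T}(e^{\gamma_0^\top X}-1)\,d\Lambda_0\Big\}=1+b^\top\zeta\gamma_0+O\big(|\gamma_0|^2e^{C|b|}\big).$$
Integrate over $b$, using $Eb=0$ and $Ebb^\top=D_0$. ∎

**Lemma 3.** *Let $\nu_n$ be the sum over subjects of $\operatorname{rank}(I-\Pi)$. Then $|\hat\xi-\xi_0|\le Cg$ and $(\nu_n/n)(\hat\kappa-1)^2\le C$.*

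**Proof of Lemma 3.** Since $e^x\ge1+x$, we have $-V(a)\le-\Lambda(\tilde T)+a^\top\zeta_\Lambda\gamma$. Let $\ell_n^0$ be the maximum of $\mathbb P_n[\Delta\log\Lambda\{\tilde T\}-\Lambda(\tilde T)]$, which is attained at $\Lambda_{NA}$. The normal moment generating function gives
$$\mathbb P_n\ell(\hat\psi)\le\ell_n^0+\mathbb P_n\ell^Y(\hat\xi)+\mathbb P_n(\hat b^\top\zeta_{\hat\Lambda})\hat\gamma+C|\hat\gamma|^2.\tag{A.7}$$
The left side is at least $\ell_n^0+\mathbb P_n\ell^Y(\xi_0)$, the value at $(\xi_0,0,\Lambda_{NA})$. Lemmas 1 and 2 give $\mathbb P_n(\hat b^\top\zeta_{\hat\Lambda})=O(g+|\hat\mu|)$. Therefore
$$\mathbb P_n\{\ell^Y(\hat\xi)-\ell^Y(\xi_0)\}\ge-Cg(g+|\hat\mu|).\tag{A.8}$$

For an upper bound, split $\ell^Y$ into the contributions of $(I-\Pi)Y$ and $\Pi Y$. Let $\Xi_n$ be the sum over subjects of $|(I-\Pi)\varepsilon|^2$, minus $\nu_n$. Given everything except the errors, $\Xi_n$ has mean zero and variance at most $C\nu_n$. Summed over subjects and taken relative to $\kappa=1$, the first contribution is
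$$-\tfrac12\nu_n(\kappa-1-\log\kappa)-\tfrac12(\kappa-1)\Xi_n\le-c\nu_n(\kappa-1)^2+C\Xi_n^2/\nu_n .$$
Here $\nu_n\ge cn$ by (C4), and we may assume $\Xi_n^2/\nu_n\le n\eta_n^2$.

For the second contribution, write $F=JM^{1/2}$ with $J$ a partial isometry, and put $L=(I-N)^{1/2}$. Then $\Pi Y$ is equivalent to
$$z=N^{1/2}J^\top Y/\sigma_0=Lb+N^{1/2}J^\top\varepsilon .$$
Any exactly recorded coordinates are appended to $z$. The working law of $z$ is $N(L\mu,LDL+N/\kappa)$ on the range of $L$. Because $L^2+N=I$, this covariance has eigenvalues in $[c,C]$, whatever the design. The log-density $j(\xi)$ is thus a quadratic in $z$ whose coefficients have bounded derivatives in $\xi$.

Under $E_0$, the first two conditional moments of $z$ are those of the working law at $\xi_0$. By Lemma 2 and the empirical process bound for $\nabla_\xi j$, uniformly in $\xi$,
$$\mathbb P_n\{j(\xi)-j(\xi_0)\}\le-E_0\mathrm{KL}(\xi)+Cg|\xi-\xi_0|,$$
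where $\mathrm{KL}(\xi)\ge0$ is the Kullback–Leibler divergence between the two normal laws. On the event $M\succeq I/A$, which has probability at least $c$, we have $L\succeq cI$. On this event,
$$\mathrm{KL}(\xi)\ge c(|\mu|^2+\|D-D_0\|^2)-C(\kappa-1)^2 .$$
Use a small fixed fraction of this inequality and add the first contribution. The left side of (A.8) is then at most
$$-c(\nu_n/n)(\hat\kappa-1)^2-c|\hat\xi-\xi_0|^2+Cg|\hat\xi-\xi_0|+Cg^2 .$$
Comparison with (A.8) proves both claims. ∎

Set $x=\hat D^{-1}\hat\mu$, $y=\hat\gamma-\gamma_0$ and $u=(x^\top,y^\top)^\top$. By Lemma 3, $|u|\le Cg$. Let
$$Z=(I_k,\zeta),\qquad\omega_\xi=\kappa PW-PD^{-1}b^\circ,$$
where $\omega_\xi$ is evaluated at a general $\xi$. We write $x^{\otimes2}=xx^\top$.

**Lemma 4.** *Uniformly in $t$,*
$$|\mathbb P_n\{R(t)\hat Ed(t)\}|+|\mathbb P_n\{\Delta\hat Ed(\tilde T)\}|\le C\rho_1(|u|+g^2)+C\eta_{n1},$$
$$\big\|\mathbb P_n[R(t)\{\hat EX_a(t)^{\otimes2}-X(t)^{\otimes2}\}]\big\|\le C\rho_1g+C\eta_{n1}.$$
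*The same two bounds, with $(\rho_0,\eta_{n0})$ in place of $(\rho_1,\eta_{n1})$, hold for $\mathbb P_n(\hat Ea-b)$ and $\mathbb P_n(\hat Ea^{\otimes2}-b^{\otimes2})$ respectively.*

**Proof of Lemma 4.** We have
$$-\nabla V=\zeta_{\hat\Lambda}\hat\gamma+O\big[|\hat\gamma|^2|a|\{1+H(a)\}\big],$$
so $-\hat E\nabla V=\zeta\hat\gamma+O(g^2\Omega)$ by Lemma 1. Also $\hat D^{-1}D_0=I+O(g)$ by Lemma 3. Hence (A.6) gives
$$\hat Ea-b=\omega_{\hat\xi}+PZu+P\cdot O(g^2\Omega).\tag{A.9}$$
Multiply by $R(t)f(t)^\top$, by $\Delta f(\tilde T)^\top$ or by $I$. By (A.2), the product with $P$ is $O(r_1)$ in the first two cases and $O(r_0)$ in the third.

At a fixed $\xi$, Lemma 2 bounds the mean of the resulting $\omega_\xi$ term by $C\rho_j|\gamma_0|^2$. Its envelope is $r_j^{1/2}\Omega$, so its sampling fluctuation is at most $\eta_{nj}$. The other terms are bounded using (A.1). This proves the claims for first moments.

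For second moments, fix a bounded vector $\mathbf v$ and put $\omega'=\kappa PW-PD^{-1}b$. Since $|\nabla V|\le Cg(1+H)$, (A.6) and (A.9) give
$$\hat E(\mathbf v^\top a)^2-(\mathbf v^\top b)^2=2(\mathbf v^\top b)(\mathbf v^\top\omega')+(\mathbf v^\top\omega')^2+\mathbf v^\top P\mathbf v+O(g|N\mathbf v|\Omega).$$
The three explicit terms have envelope $|N\mathbf v|^{1/2}\Omega$. To find their mean at a fixed $\xi$, average over the errors and replace $bb^\top$ by $D_0$. By Lemma 2, the replacement costs $O(|\gamma_0|\rho_j)$ in the final expectation. Using $P(D^{-1}+\kappa M)P=P$, the result is
$$2\mathbf v^\top P(I-D^{-1}D_0)\mathbf v+\mathbf v^\top PD^{-1}(D_0-D)D^{-1}P\mathbf v+\kappa(\kappa-1)\mathbf v^\top PMP\mathbf v .$$
At $\hat\xi$ this is $O(g|N\mathbf v|)$, by Lemma 3 and (A.2). Now include the factor $R(t)$ and take $\mathbf v=f(t)y'$ with $|y'|=1$. For the last claim, take $\mathbf v$ to be a unit vector. ∎

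Let $P_0$ be $P$ evaluated at $\xi_0$, and define
$$\beta=b^\circ+\omega_{\xi_0},\qquad\mathcal J=E_0\{Z^\top(D_0-P_0)Z\}.$$

**Lemma 5.** *We have $\mathcal J\succeq cI$ and*
$$\binom{s_\mu}{s_\gamma}=(\mathbb P_n-E)(Z^\top\beta)-\mathcal Ju+O(g^2)+\varrho_n.\tag{A.10}$$
*Here $|\varrho_n|\le\eta_n$, and $\varrho_n=o_P(n^{-1/2})$ if $g\to0$ in probability. Consequently $|u|\le C(g^2+\eta_n)$.*

**Proof of Lemma 5.** Always $D_0-P_0\succeq0$. On the event $\{M(t_*)\succeq I/A,\ T^c=\tau,\ T>t_*\}$, we have $D_0-P_0\succeq cI$. Within this event consider the cases $T>\tau$ and $T\in[\tau-c',\tau]$, for a small constant $c'$. Each has probability at least $c$. By (C2), the values of $\zeta y$ in the two cases differ by at least $|y|/(2A)$. Hence $u^\top\mathcal Ju\ge c|y|^2$, and since $\zeta$ is bounded, $u^\top\mathcal Ju\ge c|u|^2$.

By (A.9),
$$\hat Ea=\beta+D_0\zeta\gamma_0+(\omega_{\hat\xi}-\omega_{\xi_0})+PZu+O(g^2\Omega).$$
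At each fixed $\xi$, the means of $Z^\top\beta$ and $Z^\top\omega_\xi$ are $O(|\gamma_0|^2)$ by Lemma 2. The sampling fluctuation of $Z^\top(\omega_{\hat\xi}-\omega_{\xi_0})$ is at most $\eta_n|\hat\xi-\xi_0|=O(g^2)$. Thus
$$\mathbb P_n(Z^\top\hat Ea)=(\mathbb P_n-E)(Z^\top\beta)+E_0(Z^\top D_0\zeta)\gamma_0+E_0(Z^\top P_0Z)u+O(g^2).\tag{A.11}$$

Let $w_n(t)=\int_0^tf\,d(\hat\Lambda-\Lambda_0)$. This function has variation at most $C$ and supremum at most $Cg$. Expanding the exponential in $s_\gamma$ and using Lemma 1(ii) gives
$$s_\gamma=\mathbb P_n(\zeta^\top\hat Ea)-\mathbb P_n\{w_n(\tilde T)^\top\hat Ea\}-\int_0^\tau\mathbb P_n(R\,\hat EX_a^{\otimes2})\,d\hat\Lambda\;\hat\gamma+O(g^2).$$
By Lemmas 2 and 4, the integrand is $E_0R(t)\,f(t)^\top D_0f(t)+O(g)$. By Lemma 1(iii), the integral is then $E_0(\zeta^\top D_0\zeta)+O(g)$.

Since $\hat Ea=\beta+O(g\Omega)$, Lemma 2 shows that
$$\mathbb P_n\{w_n(\tilde T)^\top\hat Ea\}=(\mathbb P_n-E)\{w(\tilde T)^\top\beta\}\big|_{w=w_n}+O(g^2).$$
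The first term on the right defines $\varrho_n$, up to sign. Uniformly bounded functions of bounded variation have $\log N_{[\,]}(x)\le C/x$ (van der Vaart, 1998, Example 19.11). The maximal inequality of Section A.1 therefore gives both claims about $\varrho_n$.

Finally, $\hat\mu=D_0x+O(g^2)$. Since $E_0\zeta=0$,
$$\binom{D_0x}{E_0(\zeta^\top D_0\zeta)\hat\gamma}=E_0(Z^\top D_0Z)u+E_0(Z^\top D_0\zeta)\gamma_0 .$$
Subtracting this from (A.11) gives (A.10). By (A.5), $x^\top s_\mu+y^\top s_\gamma\ge0$. Multiplying (A.10) by $u^\top$ proves the last claim. ∎

**Proof of Theorem 1.** Let $U_n(\gamma)$ be the average Cox score based on the latent trajectories. Put
$$h(t)=\frac{\mathbb P_n\{R(t)X(t)e^{\hat\gamma^\top X(t)}\}}{\mathbb P_n\{R(t)e^{\hat\gamma^\top X(t)}\}},\qquad\varphi_t(z)=\{z-h(t)\}e^{\hat\gamma^\top z}.$$
The function $h$ is bounded, and $\mathbb P_n[R(t)\varphi_t\{X(t)\}]=0$. Subtracting (A.4) from $s_\gamma$ gives the exact identity
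$$s_\gamma=U_n(\hat\gamma)+B_n,\qquad B_n=\mathbb P_n\{\Delta\hat Ed(\tilde T)\}-\int_0^\tau\mathbb P_n\big[R\,\hat E\{\varphi_t(X_a)-\varphi_t(X)\}\big]\,d\hat\Lambda.\tag{A.12}$$

For $t>t_*$, the covariance of $X(t)$ is at least $cI$. By (C1), this remains true after restricting $b$ to a large fixed ball, on which the weights $e^{\gamma^\top X(t)}\Pr(T\ge t\mid b)$ are bounded below. Thus the weighted risk set covariances are at least $cI$, and $-\nabla U_n\succeq cI$ on $|\gamma|\le\Gamma$.

Since $U_n(\gamma_0)$ is a martingale integral of order $n^{-1/2}$, it follows that $\tilde\gamma=\gamma_0+O_P(n^{-1/2})$ and $U_n(\tilde\gamma)=0$. Applying (A.5) with $\gamma=\tilde\gamma$ gives $|\hat\gamma-\tilde\gamma|\le C|B_n|$.

To bound $B_n$, write
$$\varphi_t(z)=(z-h)+(z-h)\hat\gamma^\top z+\theta_t(z),\qquad\theta_t(z)=(z-h)\big(e^{\hat\gamma^\top z}-1-\hat\gamma^\top z\big).$$
By Lemma 4, the first term of $B_n$ and the linear and quadratic parts of $\varphi_t$ contribute at most $C\rho_1(|u|+g^2)+C\eta_{n1}$.

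The first two derivatives of $\theta_t$ are bounded by $C|\hat\gamma|^2(1+|z|)^2(1+e^{\hat\gamma^\top z})$. For $t\le\tilde T$,
$$|d(t)|^2\le Cr_2|a-b|^2_{P^{-1}},\qquad\hat Ed(t)=\kappa f(t)^\top PW+O(r_1\Omega).$$
Between $X$ and $X_a$, the factor $e^{\hat\gamma^\top z}$ is at most the sum of its values at the endpoints. Its integral against $\hat\Lambda$ over $[0,\tilde T]$ is therefore at most $H(a)+H(b)$. Taylor's formula and Lemma 1(ii) now give
$$\int_0^{\tilde T}\hat E\{\theta_t(X_a)-\theta_t(X)\}\,d\hat\Lambda=\int_0^{\tilde T}\nabla\theta_t(X)\,\kappa f^\top PW\,d\hat\Lambda+O(|\hat\gamma|^2r_1\Omega).$$
At fixed values of $(t,h,\gamma,\xi)$, the integrand on the right, multiplied by $R(t)$, has mean zero and envelope $r_1^{1/2}\Omega$. Its sample average is thus uniformly at most $\eta_{n1}$. With Lemma 5, we conclude that
$$|B_n|\le C\rho_1g^2+C(\rho_1\eta_n+\eta_{n1}).$$
This proves the first bound.

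Applying (A.5) with $\mu=\tilde\mu$ gives $|\hat\mu-\tilde\mu|\le C|\mathbb P_n(\hat Ea-b)|$. Lemmas 4 and 5 then prove the second bound.

For the third, let $\hat S=\mathbb P_n\hat E(a-\hat\mu)^{\otimes2}$. Maximality in $D$ gives
$$\operatorname{tr}\{(\hat D-D_0)\hat D^{-1}(\hat S-\hat D)\hat D^{-1}\}\ge0,$$
so $\|\hat D-D_0\|\le C\|\hat S-D_0\|$. By Lemma 4 and the bounds just obtained for $\hat\mu$ and $\mathbb P_n\hat Ea$, this is at most $C\rho_0g+C\eta_n$. ∎

**Proof of Theorem 2.** Theorem 1 and $\hat\gamma\to0$ give $|\hat\gamma|=O_P(|\gamma_0|+n^{-1/2})$. Hence $g^2=o_P(n^{-1/2})$. The estimator is interior, so $s_\mu$ and $s_\gamma$ vanish. By (A.10),
$$\sqrt n\,u=\mathcal J^{-1}\sqrt n(\mathbb P_n-E)(Z^\top\beta)+o_P(1).$$
When $\gamma_0=0$, we have $\beta=(I-P_0D_0^{-1})b+P_0W$. Given $(\tilde T,\Delta,\mathcal S)$, this has mean zero and covariance $D_0-P_0$. Thus $\operatorname{Var}(Z^\top\beta)-\mathcal J\to0$. Lyapunov's theorem shows that $\sqrt n\,u$ is asymptotically $N(0,\mathcal J^{-1})$. The matrix $\mathcal J$ does not involve the shape of either distribution. ∎

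**Proof of Theorem 3.** We first bound the design indices. Let $\mathbf p(s)=(1,s,\dots,s^{k-1})^\top$ and $\mathcal E_t=\operatorname{diag}\{\mathbf p(t)\}$. By (5), $\mathcal E_t^{-1}f(st)=\mathbf p(s)+O(t)$ uniformly in $s\in[0,1]$. The matrices
$$(mt)^{-1}\sum_{l\le mt}\mathbf p\{l/(mt)\}^{\otimes2}$$
are uniformly positive definite for $mt\ge k$, and tend to $\int_0^1\mathbf p^{\otimes2}$ as $mt\to\infty$. Hence $M(t)\succeq c\,mt\,\mathcal E_t^2$ for $k/m\le t\le t'$, where $t'$ is a small constant. Beyond $t'$, $M(t)\succeq cmI$.

Together with $N\preceq I$ and (A.1), this gives, for all $t$,
$$r_0(t)\le\frac C{1+mt^{2k-1}},\qquad r_2(t)\le\frac C{1+mt},\qquad r_1(t_ms)\le\frac{Ct_m^{k-1}}{\{s(1+s^{2k-1})\}^{1/2}}.\tag{A.13}$$
The last bound is integrable in $s$ because $k\ge2$. Therefore
$$\rho_0=O(t_m),\qquad\rho_1=O(t_m^k),\qquad\rho_2=O(m^{-1}\log m)=o(t_m^k).$$
Dominated convergence also gives $E(\tilde Tr_1\Omega)=o(t_m^k)$.

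By Theorem 1, $\hat\gamma$, $\hat\mu$ and $\hat D$ are consistent. Since $\nu_n/n\to\infty$, Lemma 3 shows that $\hat\kappa\to1$. The estimator is thus interior, and (A.12) gives $\hat\gamma-\tilde\gamma=B_n/\{I_C+o_P(1)\}$.

For $s,t\le\tilde T$, we have $|f(t)^\top Pf(s)|\le Cr_2$. So (A.6) gives
$$\hat Ed(t)=\kappa f(t)^\top PW-f(t)^\top P\hat D^{-1}(b-\hat\mu)+O(r_2\Omega).$$
Expand $\varphi_t$ to second order, as was done for $\theta_t$ above. The integral in $B_n$ is then at most
$$C\eta_{n1}+\mathbb P_n[\{\hat\Lambda(\tilde T)r_1+r_2\}\Omega].$$
By Lemma 1(iii), this is $o_P(t_m^k+n^{-1/2})$. Consequently,
$$B_n=-E\{\Delta f(\tilde T)^\top PD^{-1}(b-\mu)\}\big|_{\xi=\hat\xi}+o_P(t_m^k+n^{-1/2}).\tag{A.14}$$
Similarly, $|P\hat E\nabla V|\le r_1\Omega$ and $\rho_1=o(t_m)$, so
$$\hat\mu-\tilde\mu=-E\{PD^{-1}(b-\mu)\}\big|_{\xi=\hat\xi}+o_P(t_m+n^{-1/2}).\tag{A.15}$$

It remains to evaluate these expectations along an arbitrary sequence $\xi\to\xi_0$. Put $\tilde T=t_ms$ and $\Sigma=t_m^{1-k}\mathcal E_{t_m}$. Then $\Sigma^{-1}\to e_ke_k^\top$, and $(D_0^{-1})_{kk}=1/v$. By the definition of $t_m$, for each $s>0$,
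$$\Sigma P\Sigma\to v\Big\{e_ke_k^\top+(2k-1)c_k^2\int_0^s\mathbf p^{\otimes2}\Big\}^{-1}=:\mathcal P(s).$$

Let $\pi_s$ be the monic polynomial of degree $k-1$ that is orthogonal to all lower degrees on $[0,s]$. It is a rescaled Legendre polynomial, so
$$\pi_s(s)=\frac{s^{k-1}}{c_k},\qquad\int_0^s\pi_s^2=\frac{s^{2k-1}}{(2k-1)c_k^2}.$$
The matrix in braces maps the coefficient vector of $\pi_s$ to $(1+s^{2k-1})e_k$. Hence $\mathcal P(s)e_k$ is $v/(1+s^{2k-1})$ times that vector. Since $f(t_ms)=t_m^{k-1}\Sigma\{\mathbf p(s)+o(1)\}$, it follows that
$$P\to\frac v{1+s^{2k-1}}\,e_ke_k^\top,\qquad t_m^{1-k}f(\tilde T)^\top P\to\frac{v\,s^{k-1}}{c_k(1+s^{2k-1})}\,e_k^\top .$$

Given $b$, the density of an observed event at $t_ms$ tends to $\lambda_0(0)e^{\gamma_0b_1}$. Moreover, $v\,e_k^\top D_0^{-1}b=b_k^\perp$ and
$$\int_0^\infty\frac{s^{j-1}}{1+s^{2k-1}}\,ds=\alpha_j .$$
By (A.13) and dominated convergence, the expectation in (A.14) is $\{\alpha_kQ/c_k+o(1)\}t_m^k$. Observed events contribute $\{\alpha_1Qe_k+o(1)\}t_m$ to the expectation in (A.15).

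Subjects censored before $\tau$ contribute $o(t_m)$ to (A.15), because $E\{(b-\mu)\Pr(T>t_ms\mid b)\}\to0$. Those censored at $\tau$ contribute $O(1/m)$. This proves the two expansions.

Finally, $\sqrt n(\tilde\gamma-\gamma_0)\to N(0,I_C^{-1})$ by Andersen and Gill (1982), and $\sqrt n(\tilde\mu-\mu_0)\to N(0,D_0)$. The two equivalences follow. ∎

**Proof of Theorem 4.** Take $k=p=1$, $f\equiv1$, $t_*=1$ and $T^c=\tau=2$. Two measurements are scheduled at time 1, with $F_l=1$ and standard normal errors. Let $\psi_1=(\xi_1,1,\Lambda_1)$ be the normal model with $\xi_1=(0,1,1)$ and $\gamma=1$. Its baseline hazard $\lambda_1$ equals 1 on $[0,1]$ and equals a small $\delta>0$ on $(1,2]$.

The true model has $\gamma_0=0$. Its $G$ has density proportional to $\exp(-b^2/2-e^b)$, which is the law of $b$ given $T>1$ under $\psi_1$. Its $\lambda_0$ is the marginal hazard of $\psi_1$ on $[0,1]$, and equals $\delta$ afterwards. Choose the parameter set so that it contains both models in its interior. Conditions (C1)–(C5) then hold for a suitable $A$.

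The two models give the same law to the data up to time 1. They also give the same law to $(b,Y)$ given $T>1$. The Kullback–Leibler divergence from the true observed-data law to that of $\psi_1$ is therefore at most $\delta E(e^b-1-b)$.

On the other hand, $Y$ given $T>1$ is not normal, because $G$ is not. So the divergence to any normal model $(\xi,0,\Lambda_0)$ is at least a constant $c_0>0$ that does not depend on $\delta$. Fix $\delta$ so that $\delta E(e^b-1-b)\le c_0/2$.

Let $\Lambda^\circ=\int(\lambda_1/\lambda_0)\,d\Lambda_{NA}$, which converges uniformly to $\Lambda_1$. The last term of (A.3) is here continuous and monotone in $\Lambda(\tilde T)$. The law of large numbers and the two divergence bounds give
$$\mathbb P_n\ell(\xi_1,1,\Lambda^\circ)-\ell_n^0\ge\sup_\xi E\ell^Y(\xi)+c_0/2+o_P(1).$$
By (A.7),
$$\mathbb P_n\ell(\hat\psi)-\ell_n^0\le\sup_\xi E\ell^Y(\xi)+C|\hat\gamma|+o_P(1).$$
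Since $\hat\psi$ maximizes the likelihood, $C|\hat\gamma|\ge c_0/2+o_P(1)$. ∎
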